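\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\def\hC{\mathbb{C}}\def\hE{\mathbb{E}}\def\hF{\mathbb{F}}\def\hM{\mathbb{M}}
\def\hP{\mathbb{P}}\def\hQ{\mathbb{Q}}\def\hR{\mathbb{R}}\def\hS{\mathbb{S}}
\def\cF{\mathcal{F}}\def\cJ{\mathcal{J}}\def\cY{\mathcal{Y}}
\def\sA{\mathscr{A}}\def\sD{\mathscr{D}}\def\sH{\mathscr{H}}\def\sK{\mathscr{K}}
\def\sL{\mathscr{L}}\def\sM{\mathscr{M}}\def\sP{\mathscr{P}}\def\sU{\mathscr{U}}
\def\si{\sigma}\def\th{\theta}\def\f{\varphi}\def\pa{\partial}\def\G{\Gamma}
\def\1{\mathbf{1}}

\begin{document}
\title{\bf A Global Maximum Principle without Second-Order Adjoints for Mean-field Control with Partial Observations}
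\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the partially observed, path-dependent control problem of Buckdahn, Li and Ma, whose coefficients depend on the law of the filter. We prove a pointwise maximum principle for an arbitrary control set and for coefficients that are only Lipschitz continuous. The diffusion coefficient $\si$ is controlled, yet no second-order adjoint equation is needed. The place of Peng's second adjoint process is taken by $q\si^{-1}$, where $q$ is the martingale integrand of the first one. The minimum condition extends over the whole control set when $\si$ is bounded and nondegenerate and the observation drift is not controlled. Examples show that nondegeneracy, the condition on the observation drift and the Lipschitz condition cannot be deleted. Without the first two of these we prove a multiplier rule which is necessary and sufficient for optimality, together with a min--max formula for the value.
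\end{abstract}

\noindent{\it AMS Mathematics subject classification:} 93E20, 93E11, 60H10, 49J52.

\section{Introduction}

The subject of this paper is the optimal control of the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX_t&=b(t,X,\mu_t,u_t)\,dt+\si(t,X,\mu_t,u_t)\,dB_t,& X_0&=x_0,\\
dY_t&=h(t,X,\mu_t,u_t)\,dt+dW_t,& Y_0&=0.
\end{aligned}\right.
\end{equation}
The coefficients depend on the past of the signal $X$, and the control $u$ is adapted to the observation $Y$. The deterministic term $\mu_t$ is computed from the law of the filter, the basic example being the law of the conditional mean of $X_t$ given $\cF^Y_t$. One minimizes the expectation of $\int_0^Tf(t,X,\mu_t,u_t)dt+\Phi(X,\mu_T)$. We call $h$ the \emph{sensor}.

The problem was introduced by Buckdahn, Li and Ma \cite{BLM}, with $b=0$ and an uncontrolled sensor. Their main result \cite[Theorem 7.3]{BLM} is a Pontryagin principle for the Hamiltonian $H=q\si+f$, where $q$ comes from a mean-field backward SDE. It requires a convex control set, convexity of $H$ in the control, differentiable coefficients, and decay conditions on $h$ and on the derivative of $\si$ in the mean-field variable.

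The usual way to remove convexity when $\si$ is controlled is that of Peng \cite{Peng}. It needs twice differentiable coefficients and a second adjoint equation. It has been carried out for partial observations \cite{Tang}, for mean-field systems \cite{BLM16}, and recently for mean-field systems with delay \cite{GMW} or common noise \cite{SS}. For a version of \eqref{sys} without path dependence it was carried out by Li, Liang and Mi \cite{LLM}, which is the closest earlier work known to us. A dynamic programming approach to a related model is given in \cite{FPR}. Maximum principles for nonsmooth drifts go back to \cite{Mez}, where the diffusion is not controlled.

We have two aims. The first is to show that, for \eqref{sys}, the second adjoint equation and the differentiability of the data can both be dispensed with. In the model of \cite{BLM} with $|\si|$ bounded away from zero, our Theorem \ref{SMP} says that an optimal control $\bar u$ satisfies
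\begin{equation}\label{intro}
\bar u_t\in\mathop{\rm argmin}_{z\in U}\ \hE\Big[\,q_t\,\frac{\si(t,\bar X,\bar\mu_t,z)^2}{2\si(t,\bar X,\bar\mu_t,\bar u_t)}+f(t,\bar X,\bar\mu_t,z)\,\Big|\,\cF^Y_t\Big].
\end{equation}
Here $U$ is arbitrary and $q$ is the first-order adjoint of \cite{BLM}. The theorem holds in any dimension, for path-dependent coefficients that are Lipschitz in the state and in the law. The adjoint is then a subgradient of the cost. This allows, for instance, a running maximum of the signal or a Wasserstein distance to a target law. For degenerate $\si$ or a controlled sensor, the theorem compares $\bar u$ with the controls that keep the sensor and add no new direction of noise. Second-order methods reach other controls as well when the data are $C^2$. We show in Section 8 that no condition of this kind can do so below $C^2$.

The second aim is a converse. Theorem \ref{iff} characterizes the optimal controls with no convexity, smoothness or nondegeneracy, and it allows a controlled sensor. A control is optimal if and only if it solves a partially observed problem without mean-field term, built from a Lagrange multiplier, and its flow $\mu$ minimizes a deterministic dual function.

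The reason for \eqref{intro} is that the controller does not see $B$. Rapid switching between two controls adds an independent noise of size $\sqrt\th$. After a rotation of the unobserved noise, which changes neither the control nor the filter, this becomes a perturbation of $\si$ of size $\th$. A first-order analysis is then enough.

Several ingredients are borrowed. Rapid switching is the chattering method of relaxed control \cite{EHJ}. Hamiltonians that are affine in $\si\si^\top$ are known for Markovian problems without mean-field term, from the Zakai equation approach \cite{Bens,Zhou}. The expression $q\si^{-1}$ mirrors the identity $q=V_{xx}\si$ of dynamic programming \cite[Chapter 5]{YZ}. We use exact penalization \cite{Clarke} and the subdifferential of Michel and Penot \cite{MP}. The idea of mixing two controls by a coin read off the Brownian path near time $0$ is taken from Pfeiffer \cite{Pf}. He, and H\"ofer and Soner \cite{HS}, proved for fully observed problems with differentiable dependence on the law that an optimal control solves a standard problem. Their dynamics are free of the law or, in \cite{HS}, satisfy an invertibility condition.

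Section 2 contains the assumptions. In Section 3 we solve the state equation and prove stability estimates. Section 4 constructs two kinds of mixtures of controls, and Section 5 derives the variational inequality. The main theorems are proved in Section 6. In Section 7 we identify the multipliers in the model of \cite{BLM}, and Section 8 is devoted to sharpness.

\section{Preliminaries}

Let $(\Omega,\cF,\hQ)$ be the canonical space of two independent Brownian motions $B$ and $Y$ on $[0,T]$, of dimensions $d$ and $k$. The symbols $\hE$ and $\|\cdot\|_p$ refer to the reference measure $\hQ$. Let $\hF$ and $\hF^Y$ be the augmented filtrations of $(B,Y)$ and $Y$, and put $\cY=\cF^Y_T$. Conditional expectations given $\cY$ are computed by integrating out $B$, which provides jointly measurable versions.

Put $\hC=C([0,T];\hR^n)$ and $|x|_t=\sup_{s\le t}|x_s|$. The space $\sP_1(\hC)$ carries the Wasserstein metric $W_1$. Let $\hS$ be the Banach space of continuous $\hF$-adapted $\hR^n$-valued processes with $Z_0=0$ and $\|Z\|:=\|\,|Z|_T\|_4<\infty$. For matrices, $A:A'={\rm tr}(A^\top A')$, and $A^+$ is the Moore--Penrose inverse. We use the measure $\nu(dt)=dt+\delta_T(dt)$ and write the terminal cost as $f(T,\cdot)=\Phi$.

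The control set $U$ is a separable metric space, and $\sU$ is the set of all $\hF^Y$-progressive $U$-valued processes. The mean-field term takes values in a closed convex subset $\sK$ of a separable Banach space $\hM$. A \emph{flow} is an element of $\sM=L^2(\nu;\sK)$, and $\|\cdot\|$ also denotes the norm of $L^2(\nu;\hM)$. The following assumption is in force through Section 7.

\begin{assum}\label{A}
The map $\kappa:[0,T]\times\sP_1(\hC)\to\sK$ and the coefficients $b,\si,h,f$, defined on $[0,T]\times\hC\times\sK\times U$, are Borel. The function $f(T,x,m,z)$ does not depend on $z$. There is a constant $C_0$ such that:

(i) $|\kappa(t,\delta_0)|\le C_0$ and $|\kappa(t,\pi)-\kappa(t,\pi')|\le C_0W_1(\pi,\pi')$;

(ii) $|h|\le C_0$ and, for $\f=b,\si,h,f$,
\[
|\f(t,x,m,z)|\le C_0(1+|x|_t),\qquad |\f(t,x,m,z)-\f(t,x',m',z)|\le C_0(|x-x'|_t+|m-m'|).
\]
\end{assum}

Given $u\in\sU$, a forcing term $Z\in\hS$ and $\mu\in\sM$, the \emph{frozen system} is
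\begin{equation}\label{frozen}
\begin{aligned}
X_t&=x_0+Z_t+\int_0^tb(s,X,\mu_s,u_s)ds+\int_0^t\si(s,X,\mu_s,u_s)dB_s,\\
L_t&=1+\int_0^tL_s\,h(s,X,\mu_s,u_s)\cdot dY_s .
\end{aligned}
\end{equation}
It has a unique strong solution. Under $\hP=L_T\hQ$, the processes $B$ and $W=Y-\int h\,ds$ are independent Brownian motions. Define
\begin{equation}\label{filter}
\rho_t=\hE[L_t|\cY],\qquad \pi_t(\cdot)=\rho_t^{-1}\hE[L_t\1_{\{X_{\cdot\wedge t}\in\cdot\}}|\cY],\qquad G_t=\rho_t\,\kappa(t,\pi_t).
\end{equation}
By Bayes' formula, $\pi_t$ is the conditional law of $X_{\cdot\wedge t}$ given $\cF^Y_t$ under $\hP$. Fix $\iota\in\{0,1\}$ and put
\[
F=\int L_t^\iota f(t,X,\mu_t,u_t)\,\nu(dt),\qquad I(u,Z,\mu)=\hE F,\qquad \G_t(u,Z,\mu)=\hE G_t=\hE^\hP\kappa(t,\pi_t).
\]
For $\iota=1$ the cost is evaluated under $\hP$. For $\iota=0$ it is evaluated under $\hQ$, as in \cite{BLM}.

The mean-field system consists of \eqref{frozen} and the equation $\mu=\G(u,Z,\mu)$. We shall see that for $\|Z\|\le1$ it has a unique solution $\mu^{u,Z}$, and we put $J(u,Z)=I(u,Z,\mu^{u,Z})$. The argument $Z$ is omitted when it is zero, which is the case of \eqref{sys}. The control problem is
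\[
V=\inf_{u\in\sU}J(u).
\]

\begin{rem}\label{laws}
Let $S$ be a Polish metric space with a base point. Then $(\sP_1(S),W_1)$ is isometric to a closed convex subset of the Arens--Eells space of $S$. This is a separable Banach space, and its dual is the space of Lipschitz functions that vanish at the base point \cite{Weaver}. For $\kappa(t,\pi)=\delta_{\Lambda(t,\pi)}$ with $\Lambda$ Lipschitz in $\pi$, the term $\mu_t$ is the $\hP$-law of $\Lambda(t,\pi_t)$. The choice $\Lambda(t,\pi)=\int x_t\,\pi(dx)$ gives the law of the conditional mean. The choice $\Lambda(t,\pi)=\pi$ gives the law of the whole filter.
\end{rem}

We recall two facts. First, if $\hM'$ is a separable Banach space and $1<p<\infty$, the dual of $L^p(\hM')$ consists of the weak$^*$ measurable functions into the dual of $\hM'$ whose norm is in $L^{p/(p-1)}$ \cite{CM}. The second is a form of the Mazur--Orlicz theorem \cite[Section 1]{Simons}.

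\begin{lem}\label{MO}
Let $S$ be a sublinear functional on a real vector space $\mathcal V$, and let $\sD\subset\hR\times\mathcal V$ be convex and nonempty. There is a linear functional $\ell\le S$ with
$\inf_{(c,\xi)\in\sD}\{c+\ell(\xi)\}=\inf_{(c,\xi)\in\sD}\{c+S(\xi)\}$.
\end{lem}

\section{Well-posedness and Stability of the Dynamics}

In this section $C$ depends only on $C_0$, $T$, $x_0$ and the dimensions. For $\|Z\|\le1$ we have $\|\,|X|_T\|_4\le C$, and for $Z=0$ all moments of $|X|_T$ are bounded uniformly in $(u,\mu)$.

We often use the following consequence of the Burkholder--Davis--Gundy, Minkowski and Gronwall inequalities. Suppose that $X'$ solves the first equation in \eqref{frozen} with $Z'$ in place of $Z$, up to additional Lebesgue and Brownian integrals whose integrands are bounded by a process $\epsilon$. Then
\begin{equation}\label{sde}
\|\,|X-X'|_t\|_4^2\le C\Big(\|Z-Z'\|^2+\int_0^t\|\epsilon_s\|_4^2\,ds\Big).
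\end{equation}

The next lemma does not require the signals to be adapted. This will matter in Section 4.

\begin{lem}\label{static}
On some filtered probability space let $Y$ be a Brownian motion, and let $h,h'$ be progressive processes bounded by $C_0$. Let $L,L'$ be the stochastic exponentials of $\int h\cdot dY$ and $\int h'\cdot dY$. Let $X,X'$ be continuous processes with $\|\,|X|_T\|_4,\|\,|X'|_T\|_4\le C$, and define $G,G'$ by \eqref{filter}. Then $\hE|G_t|\le C$ and
\[
\|L_t-L'_t\|_2+\hE|G_t-G'_t|\le C\Big\{\|\,|X-X'|_t\|_4+\Big(\int_0^t\|h_s-h'_s\|_4^2ds\Big)^{1/2}\Big\}.
\]
\end{lem}

\begin{proof}
All positive and negative moments of $L_t,L'_t$ are bounded, and by Jensen's inequality so are those of $\rho_t,\rho'_t$. The bound on $L-L'$ follows from $d(L-L')=\{(L-L')h+L'(h-h')\}\cdot dY$ and Gronwall's inequality. The bound on $\hE|G_t|$ follows from Assumption \ref{A}(i).

By H\"older's inequality, $M'_t=\int|x|_T\,\pi'_t(dx)$ is bounded in $L^2$. Let $g$ be $1$-Lipschitz on $\hC$ with $g(0)=0$. Since $\hE[L'_t(g(X'_{\cdot\wedge t})-\pi'_t(g))|\cY]=0$,
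\[
\rho_t\big(\pi_t(g)-\pi'_t(g)\big)=\hE\big[L_t\big(g(X_{\cdot\wedge t})-g(X'_{\cdot\wedge t})\big)+(L_t-L'_t)\big(g(X'_{\cdot\wedge t})-\pi'_t(g)\big)\big|\cY\big].
\]
Taking the supremum over a countable family of such $g$ that determines $W_1$, we get
\[
\rho_tW_1(\pi_t,\pi'_t)\le\hE\big[L_t|X-X'|_t+|L_t-L'_t|(|X'|_t+M'_t)\big|\cY\big].
\]
Finally, $|G_t-G'_t|\le C_0\rho_tW_1(\pi_t,\pi'_t)+C_0|\rho_t-\rho'_t|(1+M'_t)$. Take expectations and apply the Cauchy--Schwarz inequality.
\end{proof}

Put ${\rm d}(u,u')=\big((dt\otimes\hQ)\{u\ne u'\}\big)^{1/8}$. Consider two frozen systems with data $(u,Z,\mu)$ and $(u',Z',\mu')$, where $\|Z\|,\|Z'\|\le1$ and either $u=u'$ or $Z=Z'=0$. A change of control alters the coefficients by at most $2C_0(1+|X|_t)\1_{\{u_t\ne u'_t\}}$. Hence \eqref{sde}, Lemma \ref{static} and H\"older's inequality give
\begin{align}
\|\,|X-X'|_t\|_4+\|L_t-L'_t\|_2+\hE|G_t-G'_t|&\le C\Big\{\|Z-Z'\|+{\rm d}(u,u')+\Big(\int_0^t|\mu_s-\mu'_s|^2ds\Big)^{1/2}\Big\},\label{stab1}\\
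\hE|F-F'|&\le C\big\{\|Z-Z'\|+{\rm d}(u,u')+\|\mu-\mu'\|\big\}.\label{stab2}
\end{align}

\begin{prop}\label{wp}
For $u\in\sU$ and $\|Z\|\le1$, the map $\G(u,Z,\cdot)$ has a unique fixed point $\mu^{u,Z}\in\sM$. There is a constant $K$, independent of $u$ and $Z$, such that
\begin{equation}\label{pen}
\|\mu^{u,Z}-\mu\|+|J(u,Z)-I(u,Z,\mu)|\le K\|\G(u,Z,\mu)-\mu\|,\qquad\mu\in\sM .
\end{equation}
Moreover, $\mu^{u,Z}$ and $J(u,Z)$ are Lipschitz in $Z$, and $J(u)$ is Lipschitz with respect to ${\rm d}$.
\end{prop}

\begin{proof}
The map $\G(u,Z,\cdot)$ sends $\sM$ into itself, because $\sK$ is closed and convex and $\hE|G_t|\le C$. By \eqref{stab1},
\[
|\G_t(u,Z,\mu)-\G_t(u,Z,\mu')|^2\le C\int_0^t|\mu_s-\mu'_s|^2ds,\qquad t\in[0,T].
\]
So some iterate of the map is a contraction. The same estimate gives
\[
|\mu^{u,Z}_t-\mu_t|^2\le2|\G_t(u,Z,\mu)-\mu_t|^2+C\int_0^t|\mu^{u,Z}_s-\mu_s|^2ds .
\]
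Gronwall's inequality and \eqref{stab2} now yield \eqref{pen}. For the last assertions, take $\mu=\mu^{u',Z'}$ in \eqref{pen} and use \eqref{stab1} and \eqref{stab2}.
\end{proof}

\section{Mixtures of Controls}

For $\mu\in\sM$, let $\sA(\mu)$ be the closure of $\{(I(u,\mu),\G(u,\mu)):u\in\sU\}$ in $\hR\times L^2(\nu;\hM)$. By \eqref{pen},
\begin{equation}\label{exact}
V\le c+K\|\gamma-\mu\|\qquad\text{for all }\mu\in\sM\text{ and }(c,\gamma)\in\sA(\mu).
\end{equation}
We now produce elements of $\sA(\mu)$ in two ways, by switching in time and by tossing a coin.

Let $\th_0,\dots,\th_N>0$ have sum $1$. Let $v^0,\dots,v^N\in\sU$ have the same sensor, in the sense that the function $h(t,\cdot,\cdot,v^j_t)$ does not depend on $j$, $dt\otimes\hQ$-a.e. On any space where $(B^0,\dots,B^N,Y)$ is a Brownian motion, consider
\begin{equation}\label{relax}
dX_t=\sum_j\th_j\,b(t,X,\mu_t,v^j_t)\,dt+\sum_j\sqrt{\th_j}\,\si(t,X,\mu_t,v^j_t)\,dB^j_t,\qquad X_0=x_0 .
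\end{equation}
Define $L$ and $G$ as before with the common sensor, and put $F=\int L^\iota_t\sum_j\th_jf(t,X,\mu_t,v^j_t)\,\nu(dt)$.

\begin{lem}\label{chat}
For the system \eqref{relax} we have $(\hE F,\hE G)\in\sA(\mu)$.
\end{lem}

\begin{proof}
{\it Step 1 (Coupling).} Let $\delta\to0$ along the dyadic fractions of $T$. Split each cell $[i\delta,(i+1)\delta)$ into consecutive intervals of lengths $\th_0\delta,\dots,\th_N\delta$. Let $D^\delta_j$ be the union of the $j$-th intervals, and put $u^\delta=v^j$ on $D^\delta_j$. On the $j$-th interval of the $i$-th cell, with left endpoint $a$, define
\[
B^\delta_t-B^\delta_a=\sqrt{\th_j}\,\big(B^j_{i\delta+(t-a)/\th_j}-B^j_{i\delta}\big).
\]
Then $B^\delta$ is a Brownian motion independent of $Y$. At the grid times, $(B^\delta,Y)$ and $(B^0,\dots,B^N,Y)$ generate the same $\si$-field. Let $X^\delta,L^\delta$ solve \eqref{frozen} with data $(u^\delta,0,\mu)$, driven by $(B^\delta,Y)$. By strong uniqueness, $I(u^\delta,\mu)$ and $\G(u^\delta,\mu)$ can be computed from this solution.

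{\it Step 2 (Convergence of the signals).} Fix $\eta>0$. Choose bounded adapted step processes $(\beta^j,\alpha^j)$ on a dyadic grid which are within $\eta$ of $(b,\si)(t,X,\mu_t,v^j_t)$ in $L^4(dt\otimes\hQ)$. For $\delta$ finer than this grid, put
\[
\check X=x_0+\sum_j\int\big(\th_j\beta^jdt+\sqrt{\th_j}\,\alpha^jdB^j\big),\qquad
\check X^\delta=x_0+\sum_j\int\1_{D^\delta_j}\big(\beta^jdt+\alpha^jdB^\delta\big).
\]
Then $\|\,|\check X-X|_T\|_4\le C\eta$. The processes $\check X$ and $\check X^\delta$ agree at the multiples of $\delta$ and have bounded integrands. Summing fourth moments over the cells gives $\hE|\check X^\delta-\check X|_T^4=O(\delta)$.

The process $\check X^\delta$ is adapted to $(B^\delta,Y)$. It solves the equation of $X^\delta$ up to integrands bounded by
\[
C\sum_j|(\beta^j_t,\alpha^j_t)-(b,\si)(t,X,\mu_t,v^j_t)|+C|\check X^\delta-X|_T .
\]
By \eqref{sde}, $\limsup_{\delta}\|\,|X^\delta-X|_T\|_4\le C\eta$. As $\eta$ is arbitrary, this limit is zero.

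{\it Step 3 (Convergence of the filters and costs).} The process $Y$ is a Brownian motion for the filtration $\cF^Y_t\vee\si(B^0,\dots,B^N)$, and both systems have the same sensor. So Lemma \ref{static} gives $L^\delta_t\to L_t$ in $L^2$ and $G^\delta_t\to G_t$ in $L^1$, uniformly in $t$. Thus $\G(u^\delta,\mu)\to\hE G$. Since $\1_{D^\delta_j}\to\th_j$ weakly$^*$ in $L^\infty(0,T)$, also $I(u^\delta,\mu)\to\hE F$.
\end{proof}

\begin{lem}\label{coin}
The set $\sA(\mu)$ is convex.
\end{lem}

\begin{proof}
Since $\sA(\mu)$ is closed, it suffices to show that it contains the midpoint of the pairs given by two controls $u$ and $v$. Let $A_\delta=\{Y^1_\delta>0\}$. For every Bochner integrable $\zeta$,
\begin{equation}\label{mix}
\hE[\1_{A_\delta}\zeta]\to\tfrac12\hE\zeta\qquad\text{as }\delta\to0 .
\end{equation}
Indeed, variables that depend only on $B$ and on the increments of $Y$ after some positive time are dense in $L^1$. Each of them is independent of $A_\delta$ for small $\delta$.

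Let $v^\delta$ equal $u$ on $[0,\delta]$ and $v$ afterwards. The control $w^\delta$ equal to $v^\delta$ on $A_\delta$ and to $u$ elsewhere belongs to $\sU$. By pathwise uniqueness, its solution $(X,L)$ is that of $v^\delta$ on $A_\delta$ and that of $u$ on $A_\delta^c$. Since $A_\delta\in\cY$, the same holds for $G_t$ and $F$. Now ${\rm d}(v^\delta,v)\to0$. So \eqref{stab1}, \eqref{stab2} and \eqref{mix} show that $I(w^\delta,\mu)$ and each $\G_t(w^\delta,\mu)$ converge to the required midpoints. Bounded convergence in $t$ completes the proof.
\end{proof}

\section{Adjoint Processes and the Variational Inequality}

Fix $\bar u\in\sU$, with flow $\bar\mu$ and solution $(\bar X,\bar L)$. For a coefficient $\f$ write $\bar\f_t(z)=\f(t,\bar X,\bar\mu_t,z)$ and $\bar\f_t=\bar\f_t(\bar u_t)$. The function $\cJ(Z)=J(\bar u,Z)$ is Lipschitz near $0\in\hS$. Its Michel--Penot derivative at $0$ is
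\[
\cJ^\diamond(Z)=\sup_{Z'\in\hS}\ \limsup_{\th\downarrow0}\ \th^{-1}\big\{\cJ(\th Z+\th Z')-\cJ(\th Z')\big\}.
\]
This is a sublinear functional bounded by $C\|Z\|$. It equals the G\^ateaux derivative of $\cJ$ at $0$ whenever the latter exists.

\begin{defn}
Let $\ell\le\cJ^\diamond$ be linear. Let $(p,q)\in L^{4/3}(dt\otimes\hQ)$ be the progressive processes with
\begin{equation}\label{adj}
\ell\Big(\int_0^\cdot\beta\,dt+\int_0^\cdot\alpha\,dB\Big)=\hE\int_0^T(p_t\cdot\beta_t+q_t:\alpha_t)\,dt
\end{equation}
for all progressive $\beta,\alpha\in L^4(dt\otimes\hQ)$. We call $(p,q)$ an \emph{adjoint pair} of $\bar u$.
\end{defn}

If $\cJ$ is G\^ateaux differentiable at $0$, the adjoint pair is unique.

\begin{rem}
An adjoint pair always solves a backward equation. Extend $\ell$ to $L^4(\Omega;\hC)$, where it is integration against a random measure, and let $A$ be the dual optional projection of this measure. Then $\ell(Z)=\hE\int Z_t\cdot dA_t$. By \eqref{adj}, $p_t=\hE[A_T-A_t|\cF_t]$, and $q$ is the $B$-integrand in the martingale representation of $A_T$. Thus $dp=-dA+q\,dB+\tilde q\,dY$, where the jump of $A$ at $T$ acts as the terminal condition.
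\end{rem}

\begin{defn}
A control $v\in\sU$ is \emph{subordinate} to $\bar u$ if it has the same sensor as $\bar u$ and $\bar\si_t(v_t)=\bar\si_tR_t$ a.e. for some bounded progressive $d\times d$ matrix process $R$. We then always choose $R_t=\bar\si_t^+\bar\si_t(v_t)$, which is bounded as well.
\end{defn}

To include convex variations we use the following optional condition.

\smallskip
\noindent{\bf (C)} $U$ is a convex subset of a Euclidean space, $h$ does not depend on $z$, and $b,\si,f$ have bounded $z$-derivatives that are continuous in $(x,m,z)$.
\smallskip

Let $v^1,\dots,v^N$ be subordinate to $\bar u$, with matrices $R^j$, and let $s_1,\dots,s_N>0$. We allow $N=0$. If (C) holds, let $e=w-\bar u$ for some $w\in\sU$ such that $e$ is bounded. Otherwise all terms containing $e$ are omitted. Put
\begin{equation}\label{dir}
\begin{aligned}
\beta&=\sum_js_j\big(\bar b(v^j)-\bar b\big)+\pa_z\bar b\,e,&
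\alpha&=\tfrac12\sum_js_j\,\bar\si\big(R^jR^{j\top}-I_d\big)+\pa_z\bar\si\,e,\\
c&=\hE\int_0^T\bar L^\iota\Big(\sum_js_j\big(\bar f(v^j)-\bar f\big)+\pa_z\bar f\,e\Big)dt,&
Z&=\int_0^\cdot\beta\,dt+\int_0^\cdot\alpha\,dB .
\end{aligned}
\end{equation}
The set $\sD\subset\hR\times\hS$ of all such pairs $(c,Z)$ is convex: one concatenates the lists of controls, rescales the weights and averages the processes $e$. The next proposition is the key step.

\begin{prop}\label{var}
For every $(c,Z)\in\sD$ we have $V\le\cJ(\th Z)+\th c+o(\th)$ as $\th\downarrow0$.
\end{prop}

\begin{proof}
Let $(X^\th,L^\th,\mu^\th)$ be the solution of the mean-field system with control $\bar u$ and forcing term $\th Z$. By Proposition \ref{wp} and \eqref{stab1}, $\|\mu^\th-\bar\mu\|$ and $\|\,|X^\th-\bar X|_T\|_4$ are $O(\th)$. Put $\th_j=\th s_j$ for $j\ge1$, $\th_0=1-\sum_{j\ge1}\th_j$, and $v^0=\bar u+\th e$. The controls $v^0,\dots,v^N$ all have the sensor of $\bar u$.

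{\it Step 1 (Rotation of the noise).} Consider the $d\times(N+1)d$ matrix process
\[
\mathbf R=\big[\sqrt{\th_0}\,I_d,\ \sqrt{\th_1}\,R^1,\ \dots,\ \sqrt{\th_N}\,R^N\big].
\]
Since the $R^j$ are bounded, we have, uniformly in $(t,\omega)$,
\[
S:=(\mathbf R\mathbf R^\top)^{1/2}=I_d+\frac\th2\sum_{j\ge1}s_j\big(R^jR^{j\top}-I_d\big)+O(\th^2).
\]
The matrix $\Pi=S^{-1}\mathbf R$ satisfies $\Pi\Pi^\top=I_d$. Enlarge the space by an independent $(N+1)d$-dimensional Brownian motion $B'$, and define $\mathbf B=(B^0,\dots,B^N)$ by
\[
d\mathbf B=\Pi^\top dB+(I_{(N+1)d}-\Pi^\top\Pi)\,dB' .
\]
By L\'evy's theorem, $(\mathbf B,Y)$ is a Brownian motion. Moreover $\Pi\,d\mathbf B=dB$, so that $\mathbf R\,d\mathbf B=S\,dB$.

{\it Step 2 (The relaxed signal).} Let $X$ solve \eqref{relax} with the flow $\mu^\th$, driven by $\mathbf B$. Write $\f^j_t=\f(t,X,\mu^\th_t,v^j_t)$ and put
\[
\Delta_t=|X-\bar X|_t+|\mu^\th_t-\bar\mu_t|+\th,\qquad
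\varepsilon_t=\th^{-1}\sum_{\f=b,\si,f}\big|\f^0_t-\f(t,X,\mu^\th_t,\bar u_t)-\th\,\pa_z\bar\f_t\,e_t\big| .
\]
The process $\varepsilon$ is bounded uniformly in $\th$, and it vanishes if $e$ is omitted. We have $|\f^0-\bar\f|\le C\Delta$, and $|\f^j-\bar\f(v^j)|\le C\Delta$ for $j\ge1$. By Step 1,
\[
\sum_{j\ge0}\sqrt{\th_j}\,\si^jdB^j=\si^0S\,dB+\sum_{j\ge1}\sqrt{\th_j}\,(\si^j-\si^0R^j)\,dB^j .
\]
Since $\bar\si(v^j)=\bar\si R^j$, we have $|\si^j-\si^0R^j|\le C\Delta$. Furthermore,
\begin{align*}
\si^0S&=\si^0+\bar\si(S-I_d)+(\si^0-\bar\si)(S-I_d)\\
&=\si(t,X,\mu^\th_t,\bar u_t)+\th\alpha+O\big(\th\varepsilon+\th\Delta+\th^2(1+|\bar X|_t)\big),\\
\sum_{j\ge0}\th_jb^j&=b(t,X,\mu^\th_t,\bar u_t)+\th\beta+O(\th\varepsilon+\th\Delta).
\end{align*}
So $X$ solves the equation of $X^\th$ up to integrands bounded by
\[
C\big(\sqrt\th\,\Delta_t+\th\varepsilon_t+\th^2(1+|\bar X|_t)\big).
\]
Use \eqref{sde} and $|X-\bar X|_t\le|X-X^\th|_t+|X^\th-\bar X|_t$. For small $\th$ this first gives $\|\,|X-X^\th|_T\|_4=O(\th)$, hence $\int_0^T\|\Delta_t\|_4^2dt=O(\th^2)$. Then $\varepsilon\to0$ in measure, by the continuity in (C). A second application of \eqref{sde} gives
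\[
\|\,|X-X^\th|_T\|_4=o(\th).
\]

{\it Step 3 (Filter and cost).} Let $L,G,F$ belong to the relaxed system. By Lemma \ref{static}, $\sup_t\|L_t-L^\th_t\|_2=o(\th)$ and $\|\hE G-\mu^\th\|=o(\th)$. For $t<T$, expand $\sum_j\th_jf^j$ in the same way as $\sum_j\th_jb^j$. Since $\sup_t\|L_t-\bar L_t\|_2\to0$, we get $\hE F=\cJ(\th Z)+\th c+o(\th)$. By Lemma \ref{chat}, $(\hE F,\hE G)\in\sA(\mu^\th)$. The claim now follows from \eqref{exact}.
\end{proof}

\section{Stochastic Maximum Principle}

Given an adjoint pair $(p,q)$ of $\bar u$, define
\begin{align}
H(t,z)&=p_t\cdot\bar b_t(z)+q_t:\bar\si_t(z)+\bar L_t^\iota\bar f_t(z),\notag\\
\sH(t,z)&=p_t\cdot\bar b_t(z)+\tfrac12\,(q_t\bar\si_t^+):\big(\bar\si_t(z)\bar\si_t(z)^\top\big)+\bar L_t^\iota\bar f_t(z).\label{Ham}
\end{align}
The first is the usual Hamiltonian. The second is the one that is minimized globally.

\begin{thm}[Stochastic Maximum Principle]\label{SMP}
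Let Assumption \ref{A} hold and let $\bar u$ be optimal. Then $\bar u$ has an adjoint pair $(p,q)$ with the following properties.

{\rm(i)} For every $v\in\sU$ subordinate to $\bar u$,
\[
\hE\big[\sH(t,v_t)-\sH(t,\bar u_t)\,\big|\,\cF^Y_t\big]\ge0,\qquad dt\otimes\hQ\text{-a.e.}
\]

{\rm(ii)} Suppose that $h$ does not depend on $z$, that $\si$ is bounded, that $\bar\si\bar\si^\top\ge c_0I_n$ for some $c_0>0$, and that $b,\si,f$ are continuous in $z$. Then
\[
\hE[\sH(t,\bar u_t)\,|\,\cF^Y_t]=\min_{z\in U}\hE[\sH(t,z)\,|\,\cF^Y_t],\qquad dt\otimes\hQ\text{-a.e.}
\]

{\rm(iii)} If {\rm(C)} holds, then $\hE[\pa_zH(t,\bar u_t)|\cF^Y_t]\,(v_t-\bar u_t)\ge0$ a.e., for every $v\in\sU$.
\end{thm}

\begin{proof}
Since $V=\cJ(0)$, Proposition \ref{var} gives $c+\cJ^\diamond(Z)\ge0$ on $\sD$. By Lemma \ref{MO} there is a linear $\ell\le\cJ^\diamond$ with $c+\ell(Z)\ge0$ on $\sD$. Let $(p,q)$ be the corresponding adjoint pair.

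(i) In \eqref{dir} take $N=1$, $s_1=1$, $v^1=v$ and $e=0$. We have $\bar\si RR^\top=\bar\si(v)\bar\si(v)^\top(\bar\si^+)^\top$ and $\bar\si=\bar\si\bar\si^\top(\bar\si^+)^\top$. Therefore
\[
q:\alpha=\tfrac12(q\bar\si^+):\big(\bar\si(v)\bar\si(v)^\top-\bar\si\bar\si^\top\big).
\]
By \eqref{adj}, the inequality $c+\ell(Z)\ge0$ reads $\hE\int_0^T\{\sH(t,v_t)-\sH(t,\bar u_t)\}dt\ge0$, with an integrable integrand. For every $\hF^Y$-progressive set $D$, the control equal to $v$ on $D$ and to $\bar u$ elsewhere is also subordinate to $\bar u$. Applying the inequality to these controls proves (i).

(ii) Now $\bar\si^+$ is bounded and $\bar\si\bar\si^+=I_n$, so every control is subordinate to $\bar u$. Apply (i) to the constant controls in a countable dense subset of $U$. By dominated convergence, $z\mapsto\hE[\sH(t,z)|\cF^Y_t]$ is continuous for a.e.\ $(t,\omega)$. This proves (ii).

(iii) Take $N=0$ and $e=(v-\bar u)\1_D$, where $D$ is any $\hF^Y$-progressive set on which $v-\bar u$ is bounded.
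\end{proof}

\begin{rem}
In the scalar case with $\bar\si\neq0$,
\[
\sH(t,z)-\sH(t,\bar u_t)=H(t,z)-H(t,\bar u_t)+\frac12\,\frac{q_t}{\bar\si_t}\,\big(\bar\si_t(z)-\bar\si_t\big)^2 .
\]
So (ii) has the form of Peng's condition, with $q/\bar\si$ in place of the second adjoint process.
\end{rem}

We turn to the converse. Let $\lambda$ be an element of the dual of $L^2(\nu;\hM)$, and put
\[
\sL(u,\mu,\lambda)=I(u,\mu)+\int\langle\lambda_t,\G_t(u,\mu)-\mu_t\rangle\,\nu(dt),\qquad
\Theta(\mu)=\sup_{\|\lambda\|\le K}\ \inf_{u\in\sU}\sL(u,\mu,\lambda).
\]
For fixed $(\mu,\lambda)$, the minimization of $\sL$ over $u$ is a partially observed control problem with no mean-field term. Up to a constant, its cost is
\[
\hE\int\big\{L^\iota_tf(t,X,\mu_t,u_t)+L_t\langle\lambda_t,\kappa(t,\pi_t)\rangle\big\}\,\nu(dt).
\]
In the setting of Remark \ref{laws}, $\lambda_t$ is a Lipschitz function and the added cost is $\lambda_t(\Lambda(t,\pi_t))$.

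\begin{thm}[Necessary and sufficient condition]\label{iff}
Let Assumption \ref{A} hold. The supremum defining $\Theta(\mu)$ is attained for every $\mu\in\sM$, and
\begin{equation}\label{minmax}
V=\inf_{\mu\in\sM}\ \max_{\|\lambda\|\le K}\ \inf_{u\in\sU}\sL(u,\mu,\lambda).
\end{equation}
For every $u\in\sU$,
\begin{equation}\label{gap}
J(u)-V=\min_{\|\lambda\|\le K}\Big\{\sL(u,\mu^u,\lambda)-\inf_{v\in\sU}\sL(v,\mu^u,\lambda)\Big\}+\Big\{\Theta(\mu^u)-\inf_{\sM}\Theta\Big\}.
\end{equation}
In particular, $u$ is optimal if and only if both of the following hold:

{\rm(a)} $u$ minimizes $\sL(\cdot,\mu^u,\lambda)$ over $\sU$ for some $\lambda$ with $\|\lambda\|\le K$;

{\rm(b)} $\mu^u$ minimizes $\Theta$.
\end{thm}

\begin{proof}
Apply Lemma \ref{MO} to $S=K\|\cdot\|$ and the set $\sA(\mu)-(0,\mu)$, which is convex by Lemma \ref{coin}. We obtain $\lambda$ with $\|\lambda\|\le K$ and
\[
\inf_u\sL(u,\mu,\lambda)=\inf_u\big\{I(u,\mu)+K\|\G(u,\mu)-\mu\|\big\}.
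\]
For any other multiplier of norm at most $K$, the left side is at most the right side. So both sides equal $\Theta(\mu)$, and $\Theta\ge V$ by \eqref{exact}. On the other hand, $\sL(u,\mu^u,\lambda)=J(u)$ for all $\lambda$, so $\Theta(\mu^u)\le J(u)$. This proves \eqref{minmax}. The first term on the right of \eqref{gap} equals $J(u)-\Theta(\mu^u)$, which gives \eqref{gap}. Both terms are nonnegative, and the last assertion follows.
\end{proof}

By \eqref{gap}, an $\varepsilon$-optimal control is $\varepsilon$-optimal for the problem in (a), with the same $\varepsilon$. The theorem therefore remains informative when no optimal control exists.

\section{The Differentiable Case}

We now take the model of \cite{BLM}. Here $n=d=k=1$, $b=0$, $\iota=0$, $h=h(t,x_t)$, and $\mu_t$ is the law of $\widehat X_t=\hE^\hP[X_t|\cF^Y_t]$. For $\f=\si,f$,
\[
\f(t,x,m,z)=\int\f(t,x,y,z)\,m(dy).
\]
We assume that $\si,f,h$ are bounded, Borel and nonanticipative, and that $\si,f$ have bounded Fr\'echet derivatives in $x$. We also assume that $\pa_y\si$, $\pa_yf$ and $\pa_xh$ are bounded and continuous in $(x,y)$. These conditions imply Assumption \ref{A}.

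For convex $U$, parts (i)--(iii) of \cite[Assumption 2.4]{BLM} imply these conditions and (C). Parts (iv)--(vi) there are not needed. The controls of \cite{BLM} have moments of all orders. They are ${\rm d}$-dense in $\sU$, so by Proposition \ref{wp} a control that is optimal among them is optimal in $\sU$.

In this section $\widehat X$ is the conditional mean for $\bar u$. For $\xi\in\hS$ and $g\in C^1_b(\hR)$, put
\begin{align*}
\dot L^\xi_t&=\bar L_t\int_0^t\pa_xh(s,\bar X_s)\,\xi_s\,\big(dY_s-h(s,\bar X_s)ds\big),\\
\dot\mu^\xi_t(g)&=\hE\big[\dot L^\xi_t\big(g(\widehat X_t)+g'(\widehat X_t)(\bar X_t-\widehat X_t)\big)+\bar L_t\,g'(\widehat X_t)\,\xi_t\big],\\
\nabla\f_t(\xi)&=\int D_x\f(t,\bar X,y,\bar u_t)(\xi)\,\bar\mu_t(dy)+\dot\mu^\xi_t\big(\f(t,x,\cdot,z)\big)\big|_{x=\bar X,\,z=\bar u_t}.
\end{align*}
Then $|\nabla\f_t(\xi)|\le C(|\xi|_t+\|\,|\xi|_t\|_4)$. Hence the linear equation
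\begin{equation}\label{lin}
\dot X_t=Z_t+\int_0^t\nabla\si_s(\dot X)\,dB_s
\end{equation}
has a unique solution in $\hS$, which depends continuously on $Z$.

\begin{prop}\label{smooth}
{\rm(i)} $\cJ$ is G\^ateaux differentiable at $0$, with $\cJ'(Z)=\hE\int\nabla f_t(\dot X)\,\nu(dt)$.

{\rm(ii)} Let $\bar u$ be optimal and let $(p,q)$ be its adjoint pair. Then $\bar u$ minimizes $\sL(\cdot,\bar\mu,\psi)$, where
\[
\psi_t(y)=\hE\big[\1_{\{t<T\}}\,q_t\,\si(t,\bar X,y,\bar u_t)+f(t,\bar X,y,\bar u_t)\big].
\]
\end{prop}

\begin{proof}
(i) Since $\cJ$ is Lipschitz near $0$, we may assume by density that $Z$ is bounded. Let the superscript $\th$ refer to the mean-field system with forcing term $\th Z$, and put $\xi^\th=(X^\th-\bar X)/\th$. By Proposition \ref{wp} and \eqref{stab1}, $\sup_tW_1(\mu^\th_t,\bar\mu_t)=O(\th)$. So $|\xi^\th|_T$ is bounded in every $L^p$. Taylor's formula for $h$ in the exponential gives $L^\th_t=\bar L_t+\th\dot L_t^{\xi^\th}+o(\th)$ in every $L^p$. As in Lemma \ref{static},
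\[
\rho^\th_t(\widehat X^\th_t-\widehat X_t)=\hE\big[\th L^\th_t\xi^\th_t+(L^\th_t-\bar L_t)(\bar X_t-\widehat X_t)\,\big|\,\cY\big].
\]
In particular $\widehat X^\th_t-\widehat X_t=O(\th)$ in every $L^p$.

Let $g^\th$ be bounded in $C^1_b(\hR)$ and converge to $g$ locally uniformly, together with its derivative. The last two expansions give
\begin{align*}
\int g^\th d(\mu^\th_t-\bar\mu_t)&=\hE\big[(L^\th_t-\bar L_t)g^\th(\widehat X_t)\big]+\hE\big[\rho^\th_t\big(g^\th(\widehat X^\th_t)-g^\th(\widehat X_t)\big)\big]\\
&=\th\,\dot\mu_t^{\xi^\th}(g)+o(\th).
\end{align*}
Apply this for fixed $\omega$ to $g^\th=\f(t,X^\th(\omega),\cdot,\bar u_t(\omega))$, along subsequences on which $X^\th\to\bar X$ a.s. Together with the Fr\'echet differentiability of $\f$ at $\bar X$, this yields
\[
\f(t,X^\th,\mu^\th_t,\bar u_t)-\bar\f_t=\th\,\nabla\f_t(\xi^\th)+\th\,r^\th_t,\qquad\f=\si,f,
\]
where $r^\th_t\to0$ in probability and $|r^\th_t|\le C_Z(1+|\xi^\th|_T)$. Hence $r^\th\to0$ in $L^4(\nu\otimes\hQ)$. For $\f=\si$ this shows that $\xi^\th$ solves \eqref{lin} with forcing term $Z+o(1)$, so $\xi^\th\to\dot X$. The case $\f=f$ then proves (i).

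(ii) Let $w\in\sU$ and $\gamma=\G(w,\bar\mu)$. Put $\alpha_t=\si(t,\bar X,\gamma_t,\bar u_t)-\bar\si_t$ and $Z=\int\alpha\,dB$. Let $(X^\th,\mu^\th)$ correspond to the forcing term $\th Z$, and put $\mu'=(1-\th)\mu^\th+\th\gamma$. By linearity in the measure,
\[
\si(t,X^\th,\mu'_t,\bar u_t)=\si(t,X^\th,\mu^\th_t,\bar u_t)+\th\alpha_t+O\big(\th|X^\th-\bar X|_t+\th W_1(\mu^\th_t,\bar\mu_t)\big),
\]
and similarly for $f$. So $X^\th$ solves the frozen equation with data $(\bar u,0,\mu')$ up to an error $O(\th^2)$. By \eqref{sde} and Lemma \ref{static}, $\G(\bar u,\mu')=\mu^\th+O(\th^2)$ and
\[
I(\bar u,\mu')=\cJ(\th Z)+\th\,\hE\int\{f(t,\bar X,\gamma_t,\bar u_t)-\bar f_t\}\nu(dt)+O(\th^2).
\]
By (i) and \eqref{adj}, this equals $V+\th\int\langle\psi_t,\gamma_t-\bar\mu_t\rangle\nu(dt)+o(\th)$.

By Lemma \ref{coin}, the pair $(1-\th)(I,\G)(\bar u,\mu')+\th(I,\G)(w,\mu')$ belongs to $\sA(\mu')$. Its second component is $\mu'+O(\th^2)$. Its first component is $V+\th\{\sL(w,\bar\mu,\psi)-V\}+o(\th)$. So \eqref{exact} gives $\sL(w,\bar\mu,\psi)\ge V=\sL(\bar u,\bar\mu,\psi)$.
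\end{proof}

\begin{rem}
The equations for $\dot X$ and $\dot L$ are the variational equations of \cite[Section 5]{BLM}, with a general forcing term. The identity $\cJ'(\int\alpha\,dB)=\hE\int q\alpha\,dt$ is the duality relation from which the adjoint equation of \cite[Section 7]{BLM} is derived. So our $q$ is the first-order adjoint of that paper, and Theorem \ref{SMP}(ii) gives \eqref{intro}.

Theorem \ref{SMP}(iii) is equivalent to the variational inequality proved in \cite{BLM}. If $H$ is convex in $z$, it says that $\bar u_t$ minimizes $\hE[H(t,\cdot)|\cF^Y_t]$. The minimum condition of \cite[Theorem 7.3]{BLM} is displayed without the conditional expectation. Since only $\hF^Y$-adapted variations are available, it has to be read in this conditional form.
\end{rem}

\section{Sharpness of the Hypotheses}

It is natural to ask for a pointwise principle valid for all controls under Assumption \ref{A}, perhaps with further adjoint processes. The first two examples show that no principle of Pontryagin or Peng type can achieve this. In both, $r\in(1,2)$ is arbitrary, $U=[-1,1]$, $x_0=0$, $b=0$, and $\bar u=0$ is optimal.

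Consider any Hamiltonian consisting of $f$ and a polynomial in $(b,\si,h)$ with conditionally integrable coefficients. On the time interval where the control acts, its conditional expectation has the form
\[
Q(z)-c_r|z|^r,\qquad Q\text{ a polynomial},\quad c_r>0 .
\]
Such a function never has a minimum at $z=0$.

\begin{eg}[A new direction of noise]
Let $T=1$, $h=0$, $\si=z$ and $\Phi(x)=|x|^r/(1+|x|^r)$, evaluated at $X_1$. Let $f=-c_r|z|^r$ for $t<1$, where $c_r=\hE\Phi(\zeta)$ and $\zeta$ is standard normal. Given $\cY$, the variable $X_1$ is centered Gaussian with variance $a=\int_0^1u_t^2dt\le1$. Since $\Phi(\sqrt a\,\zeta)\ge a^{r/2}\Phi(\zeta)$, H\"older's inequality gives
\[
J(u)\ge c_r\,\hE\Big[a^{r/2}-\int_0^1|u_t|^rdt\Big]\ge0=J(0).
\]
These data satisfy \cite[Assumption 2.4]{BLM}, and $\Phi$ is of H\"older class $C^r$.
\end{eg}

\begin{eg}[A new sensor]
Let $T=2$, $\iota=1$, $\si=1$, $k=2$, and $g(y)=(\cos y,\sin y)$. Take $h=z\,g(x_1)\1_{\{t\ge1\}}$, where $x_1$ is the value of the path at time $1$. For $t\in[1,2]$ put $\hat g_t=\hE^\hP[g(X_1)|\cF^Y_t]$, so that $\hat g_1=(e^{-1/2},0)$. Let $\sK=[0,4]$, $\kappa(2,\pi)=|\int g(x_1)\pi(dx)-\hat g_1|^r$ and $\Phi=m$. Let $f=-c_r|z|^r\1_{\{t\ge1\}}$ for $t<2$. Then
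\[
J(u)=\hE^\hP|\hat g_2-\hat g_1|^r-c_r\,\hE^\hP\int_1^2|u_t|^rdt .
\]
The filtering equation is $d\hat g_t=u_t\Sigma_t\,d\widehat W_t$, where $\widehat W$ is the innovation process and $\Sigma_t$ is the conditional covariance of $g(X_1)$. We have ${\rm tr}\,\Sigma_t=1-|\hat g_t|^2$, which exceeds $1/4$ as long as $|\hat g_t-\hat g_1|<1/4$. Therefore
\[
\int_1^2u_t^2dt\le32\,{\rm tr}\langle\hat g\rangle_2+\1_{\{\sup_t|\hat g_t-\hat g_1|\ge1/4\}} .
\]
The inequalities of H\"older, Burkholder--Davis--Gundy and Doob give $\hE^\hP\int_1^2|u_t|^rdt\le C_r\hE^\hP|\hat g_2-\hat g_1|^r$, with $C_r$ independent of $u$. So $\bar u=0$ is optimal for $c_r=1/C_r$.
\end{eg}

\begin{eg}[The Lipschitz condition]\label{holder}
Let $\omega$ be a concave modulus of continuity with $\omega(z)/z\to\infty$ as $z\downarrow0$. Take $T=1$, $U=[0,1]$, $h=0$, $dX=u\,dt+dB$, $x_0=0$ and $\mu_t=\hE X_t\in\hR$. Let $f=-\omega(z)$ for $t<1$ and $\Phi=\omega(|m|\wedge1)$. By Jensen's inequality $\bar u=0$ is optimal. For any finite $p$ or $\lambda$, replacing $0$ by a small constant $z>0$ changes both the conditional Hamiltonian and $\sL(\cdot,\bar\mu,\lambda)$ by $O(z)-\omega(z)<0$. So both main theorems fail if Lipschitz continuity is relaxed to the modulus $\omega$.
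\end{eg}

\begin{eg}[The conditions in Theorem \ref{iff}]
Condition (a) does not follow from the pointwise principle. Take $T=1$, $U=[\frac12,3]$, $dX=u\,dB$, $x_0=0$, $h=0$, $\kappa=0$, no running cost, and $\Phi(x)=2\cos x-\cos2x$. Then $J(u)=\hE\,\phi(\int_0^1u_t^2dt)$ with $\phi(a)=2e^{-a/2}-e^{-2a}$. For $\bar u=\frac12$ we find $q_t/\bar\si_t=\hE[\Phi''(\bar X_1)|\cF_t]$, hence $\hE[\sH(t,z)|\cF^Y_t]=\phi'(\frac14)z^2$. Since $\phi'(\frac14)>0$, this is minimal at $\bar u$. But $\phi(9)<\phi(\frac14)$, so (a) fails.

Condition (b) does not follow from (a). In Example \ref{holder}, replace the running cost by $0$ and $\Phi$ by $-(|m|\wedge1)^2$. Then $\bar u=0$ satisfies (a) with $\lambda=0$, and it is not optimal.
\end{eg}

\end{document}
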